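\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\bra}{\langle0|}
\newcommand{\ket}{|0\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Linear Constraints and String Equation]{Linear Constraints on the Tau Function of the CKP String Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be the tau function of any solution of the $(l,q)$ string equation of the CKP hierarchy, with $l\ge4$ even and $q$ coprime to $l$. We compute the annihilator of $\tau$ in the enveloping algebra of all modes of the $\mathbb Z_l$-twisted Heisenberg vertex algebra, which contains the operators of Virasoro and $W$ type and their products. The annihilator is the left ideal generated by two first order operators. The same holds for every real power $\tau^{2\alpha}$ with $\alpha\neq0,-l/2-1$, with exactly one exception: for $l=4$ the square $\tau^2$ obeys a further linear constraint.
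\end{abstract}

\maketitle

\noindent Keywords: CKP hierarchy, string equation, $W$-constraints, differential Galois group

\noindent Mathematics Subject Classification (2020): 37K10, 17B69, 34M15

\section{Introduction}

The additional symmetries of the Kadomtsev--Petviashvili (KP) hierarchy connect it with two-dimensional gravity. Orlov and Schulman \cite{os} built them from the Lax operator $L$ and a conjugate operator $M$, and the Adler--Shiota--van Moerbeke formula \cite{asv} turns them into linear operators on the tau function. A solution of the string equation is stationary under infinitely many of these flows, so its tau function satisfies linear Virasoro and $W$-constraints \cite{fkn,av}. There is a similar linear formula for the BKP hierarchy \cite{vdl}, and there are $W$-constraints in all ADE types \cite{bm}.

For the CKP hierarchy \cite{djkm}, He, Tian, Foerster and Ma \cite{htfm} constructed the additional symmetries and the string equation, and derived Virasoro and higher constraints on $L^l$. Having no tau function, they could not write these constraints as linear equations. A single tau function $\tau$ was later introduced by Chang and Wu \cite{cw}. Its square is a restricted KP tau function \cite{kz}, and its inverse is the leading component of the bosonic tau function of \cite{los}. For the topological solution, $\tau^2$ is the partition function of type $C_{l/2}$ of Liu, Ruan and Zhang \cite{lrz}, up to a rescaling of the times.

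The result closest to ours is that of Chang and Wu. They showed that for $l\geq4$ the Virasoro flows act on $\tau$ with nonlinear tails. The resulting nonlinear Virasoro constraints are studied in \cite{wu,lwz}. It is also known that the potentials defined by the linear Virasoro constraints of the BCFG Frobenius manifolds are not tau functions of the corresponding Drinfeld--Sokolov hierarchies \cite{dlz,lrz}.

These results concern one prescribed family of operators. They leave open whether a given solution is annihilated by other linear operators, such as modified Virasoro operators, operators of higher order, or products in which the tails cancel. The purpose of this article is to settle this question. We work in an algebra $\cU$ that contains all operators of $W$ type for the $l$-reduction. For each solution of the $(l,q)$ string equation, with $l\ge4$ even and $\gcd(l,q)=1$, we prove that the annihilator of $\tau^{2\alpha}$ in $\cU$ is the left ideal generated by
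\begin{equation}\label{two}
\sum_{k>l}kt_k\frac{\partial}{\partial t_{k-l}}+\frac\alpha2\sum_{i+j=l}ij\,t_it_j
\qquad\text{and}\qquad
\sum_{k}kt_k\frac{\partial}{\partial t_k}+\alpha\frac{l^2-1}{24}.
\end{equation}
Here $\alpha\neq0,-l/2-1$ is real and $(l,\alpha)\ne(4,1)$. This covers $\tau$ and $\tau^{-1}$ for all $l\ge4$, and $\tau^2$ for all $l\geq6$. For $(l,\alpha)=(4,1)$ the tails do cancel in a product and the statement is false. So it is not a formal consequence of the nonlinearity found in \cite{cw}.

Several tools are borrowed. The description of the string equation by a connection goes back to Kac and Schwarz \cite{ks,sch}. Safronov \cite{saf} derived Virasoro constraints from the Sugawara construction, currents in a flat frame appear in the work of Belliard, Eynard and Marchal \cite{bem}, and the coset construction is that of \cite{gko}. The new step uses the differential Galois group of the connection, which is known from a theorem of Katz \cite{katz}. It turns one constraint on one solution into identities in an affine vertex algebra, and these can be solved completely.

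Section 2 recalls the hierarchy and defines $\cU$. Section 3 treats the connection given by $M$. The Virasoro operators are analyzed in section 4, and the main result, proposition \ref{main}, is proved in section 5. Section 6 summarizes the results and their limits.

\section{CKP Hierarchy and Linear Constraints}

Fix $l=2n\ge4$ and $q\geq1$ coprime to $l$, and put $N=l+q$. All indices of times are odd. Fix a point $t^0$ with $t^0_N\ne0$ and $t^0_k=0$ for $k>N$. Put $s=t-t^0$ and $\cF=\C[[s_1,s_3,\dots]]$.

A solution of the CKP hierarchy is an operator $\phi=1+\sum_{i\geq1} w_i\partial^{-i}$, where $w_i\in\cF$ and $\partial=\partial/\partial t_1$, such that
\[
\phi^*=\phi^{-1},\qquad \partial_{t_k}\phi=-(L^k)_-\phi,\qquad L=\phi\partial\phi^{-1}.
\]
Its wave function is $w=\phi e^{\xi(t,z)}$ with $\xi(t,z)=\sum t_kz^k$, and $\res_zw(t,z)w(t',-z)=0$ by \cite{djkm}. Let $M=\phi\big(\sum kt_k\partial^{k-1}\big)\phi^{-1}$. The string equation of \cite{htfm} amounts to
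\begin{equation}\label{string}
(L^l)_-=0,\qquad (ML^{1-l})_-=\tfrac{l-1}2L^{-l}.
\end{equation}
Near $t^0$ we call it the $(l,q)$ string equation. The topological solution has $q=1$.

From now on one solution of \eqref{string} is fixed. Its tau function is given by $\tau^2=\tau_{KP}$, where $\tau_{KP}$ is the KP tau function of the same wave function with the even times set to zero \cite{kz}. We normalize $\tau(t^0)=1$ and put
\[
Z=\tau^{2\alpha},\qquad \alpha\in\mathbb R\setminus\{0,-n-1\}.
\]

We use standard facts on vertex algebras \cite{fbz}. Let $X=\lambda^l$, and let a prime denote $d/dX$. If $V$ is a vertex algebra with translation operator $T$ and $R$ is a commutative differential algebra, then $V\otimes R$ is a vertex algebra with translation operator $\tilde T=T+d/dX$ and products
\begin{equation}\label{tensor}
(u\otimes f)_{(j)}(v\otimes g)=\sum_{i\ge0}u_{(j+i)}v\otimes \frac{f^{(i)}g}{i!}.
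\end{equation}

Put $J_k=\partial/\partial t_k$ and $J_{-k}=\alpha kt_k$ for odd $k>0$. Let $\h$ have the basis $h_1,h_3,\dots,h_{l-1}$ with $(h_i,h_j)=l\delta_{i+j,l}$. Let $\pi$ be the Heisenberg vertex algebra of $\h$, with $a_{(1)}b=\alpha(a,b)$. It acts on $\cF$ by twisted fields \cite{bm}. These fields are $\C[\lambda^{\pm1}]$-linear in $u\in\pi[\lambda^{\pm1}]$ and are determined by
\begin{gather}
Y_\cF(h_j,\lambda)=\sum_{k\equiv j\ (\mathrm{mod}\ l)}J_k\lambda^{-k-l},\notag\\
Y_\cF(u_{(b-1-j)}v,\lambda)=\frac1{j!}\partial_{X_1}^j\Big((X_1-X)^bY_\cF(u,\lambda_1)Y_\cF(v,\lambda)\Big)\Big|_{\lambda_1=\lambda},\quad b\gg0.\label{rule}
\end{gather}

Let $\zeta=e^{2\pi i/l}$, and define an automorphism $\sigma$ by $\sigma\lambda=\zeta\lambda$ and $\sigma h_j=\zeta^{-j}h_j$. The Lie algebra of modes is
\[
\mathfrak M=\pi[\lambda^{\pm1}]^\sigma\big/\tilde T\big(\pi[\lambda^{\pm1}]^\sigma\big).
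\]
A class $D=[u]$ acts on $\cF$ as $\res_XY_\cF(u,\lambda)$ and on $\pi[\lambda^{\pm1}]$ as the derivation $u_{(0)}$, and
\begin{equation}\label{comm}
[D,Y_\cF(v,\lambda)]=Y_\cF(Dv,\lambda).
\end{equation}
Concretely, $\mathfrak M$ acts by the finite sums of operators
\begin{equation}\label{modes}
\sum_{k_1+\dots+k_d=m}c(k_1,\dots,k_d):J_{k_1}\cdots J_{k_d}:\,,\qquad d\ge0,\ m\in\mathbb Z,
\end{equation}
where $c$ is any function that is polynomial on each residue class modulo $l$.

Let $\cU$ be the enveloping algebra of $\mathfrak M$, with the central element $[X^{-1}]$ set equal to $1$. A \emph{linear constraint} is an element of $\cU$ that annihilates $Z$. The algebra $\cU$ contains all polynomial differential operators in finitely many times, all modes $W^{(d)}_m$ of the vertex operator of \cite{cw}, and their products.

The conformal vector $\omega_\pi$ of $\pi$ gives the Virasoro operators
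\begin{equation}\label{vir}
\cL_m=[X^{m+1}\omega_\pi]=\frac1{2\alpha l}\sum_{i+j=lm}:J_iJ_j:+\,\delta_{m0}\frac{l^2+2}{48l}.
\end{equation}
Let $\mathfrak V\subset\mathfrak M$ be the span of $1$ and the $\cL_m$, and put
\begin{equation}\label{cDelta}
c=\frac{\alpha n(2n+1)}{\alpha+n+1}-n,\qquad \Delta=\alpha\frac{l^2-1}{24l}-\frac{l^2+2}{48l}.
\end{equation}
The operators \eqref{two} are $l\cL_{-1}$ and $l(\cL_0+\Delta)$.

\section{The Operator $M$ as a Symplectic Connection}

Let $H=\C((z^{-1}))$ and $H_-=z^{-1}\C[[z^{-1}]]$. The form $\Omega(f,g)=\res_zf(z)g(-z)$ on $H$ is symplectic. The Taylor coefficients in $s$ of $e^{-\xi(t^0,z)}w(t,z)$ span a subspace $W$ with $H=W\oplus H_-$, which is isotropic by the bilinear identity. Since $Lw=zw$ and $Mw=\partial_zw$, equation \eqref{string} shows that $W$ is stable under $X=z^l$ and under
\[
Q=\nabla+y(z),\qquad \nabla=\frac1lz^{1-l}\partial_z-\frac{l-1}{2l}z^{-l},\qquad y(z)=\frac1l\sum_kkt^0_kz^{k-l}.
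\]
We regard $H$ as a vector space over $K=\C((X^{-1}))$, with the basis $e_i=z^i+O(z^{-1})\in W$, $0\le i<l$. Let $\Lambda$ be the matrix of multiplication by $z$.

\begin{lemma}\label{lattice}
In this basis $W=\C[X]^l$ and $H_-=X^{-1}\C[[X^{-1}]]^l$, and $\Omega=\res_X\Omega_0$ for a constant symplectic form $\Omega_0$. Let $G=Sp(\Omega_0)$, with Lie algebra $\g$. Then $\Lambda^k\in\g(K)$ for odd $k$, and
\[
Q=\frac d{dX}+A,\qquad A=A_0+y(\Lambda)\in\g[X],\qquad A_0=O(X^{-1}).
\]
Moreover,
\begin{equation}\label{A0}
\res_XX\tr A_0^2=\frac{l^2-1}{12l},\qquad \res_X\tr(A_0\Lambda^{-k})=0\quad(k>0).
\end{equation}
\end{lemma}

\begin{proof}
The leading term of $X^me_i$ is $z^{lm+i}$, which gives the descriptions of $W$ and $H_-$. The operator $X$ is symmetric for $\Omega$. The number $\Omega(X^me_i,e_j)$ vanishes for $m\ge0$ by isotropy, and for $m\le-2$ by degree. So $\Omega_0(e_i,e_j)=\Omega(X^{-1}e_i,e_j)$ is the required form.

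The operators $\nabla$ and $z^k$ with $k$ odd are skew, $[\nabla,X]=1$, and $QW\subset W$. This gives the form of $Q$, with $\nabla=d/dX+A_0$. Finally, $A_0e_i=\nabla e_i$ equals $\frac{2i+1-l}{2l}X^{-1}e_i$ plus terms of lower order in $z$. Hence the coefficient of $X^{-1}$ in $A_0$ is triangular with these diagonal entries, and the diagonal of $A_0\Lambda^{-k}$ is $O(X^{-2})$. This proves \eqref{A0}.
\end{proof}

Let $\mathcal K$ be a Picard--Vessiot field of the system $\Psi'=-A\Psi$ over $\C((\lambda^{-1}))$. The form $\Omega_0$ is constant on solutions, so there is a fundamental matrix $\Psi_\infty\in G(\mathcal K)$. We also use the entire solution $\Psi_0:\C\to G$ with $\Psi_0(0)=1$.

We need the following case of \cite[Theorem 2.8.1]{katz}. \emph{Suppose that a system of rank $l$ over $\C(X)$ has all its slopes at $\infty$ equal to $N/l>0$ with $\gcd(N,l)=1$, and that the identity component of its Galois group acts irreducibly. Then the derived group of that component is $SL_l$, $SO_l$ or $Sp_l$.}

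\begin{lemma}\label{galois}
Let $\mathcal O(G)$ be the ring of regular functions on $G$. Evaluation at $\Psi_\infty$ is an injective map $\C[\lambda^{\pm1}]\otimes\mathcal O(G)\to\mathcal K$.
\end{lemma}

\begin{proof}
The exponential factors at $\infty$ are $\exp(-\xi(t^0,\zeta^j\lambda))$, so all slopes are $N/l$. A subsystem of rank $r$ would have irregularity $rN/l$, which must be an integer. Hence the system is irreducible.

The Galois group over $\C(X)$ is connected, because the solutions are entire. It lies in $G$, so it equals $G$ by the quoted theorem. The entries of $\Psi_\infty$ therefore have transcendence degree $\dim G$ over $\C(\lambda)$. Since $\C[\lambda^{\pm1}]\otimes\mathcal O(G)$ is a domain of dimension $1+\dim G$, the kernel is zero.
\end{proof}

The relation $[Q,\Lambda]=\Lambda/(lX)$ shows that $\kappa=\lambda^{-1}\Psi_\infty^{-1}\Lambda\Psi_\infty$ is a constant element of $\g$. Its eigenvalues are the $l$-th roots of unity. We identify $h_j$ with $-\kappa^j$. Then $\h$ is a Cartan subalgebra of $\g$, and $(a,b)=\tr(ab)$.

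\section{Currents and Virasoro Constraints}

Let $V$ be the simple affine vertex algebra of $\g$ at level $\alpha$, so that
\[
[a_m,b_k]=[a,b]_{m+k}+\alpha m\tr(ab)\delta_{m+k,0}.
\]
It contains $\g$ in weight one, and it contains $\pi$. Its graded dual $V'$ is a simple right module generated by $\bra$. Put $\bar V=(V')^*$.

For $\langle\eta|\in V'$ we have $\langle\eta|Y(u,X)\in V'((X^{-1}))$. So the fields $Y(u\otimes f,X)=fY(u,X)$ are defined for $f\in\C((\lambda^{-1}))$, and their modes act on $V'$ and on $\bar V$.

The group $G(R[[\epsilon]])$ acts on $V\otimes R$, with $a\epsilon^m$ acting as $a_m$. For $\Psi\in G(R)$ let $\theta_\Psi$ be the action of the Taylor series $\sum_i\Psi^{(i)}\epsilon^i/i!$. This gauge transformation is an automorphism of the vertex algebra $V\otimes R$ \cite[Chapter 7]{fbz}. Infinitesimally it is the derivation $b_{(0)}$ with $b\in\g\otimes R$.

If $\Psi'=-A\Psi$, the Taylor series is $(1-A\epsilon+\cdots)\Psi$, and the first factor has coefficients polynomial in $X$. Therefore
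\begin{equation}\label{factor}
\theta_\Psi=\Theta\circ\Psi ,
\end{equation}
where $\Psi$ acts through the $G$-module $V$, and $\Theta$ is a $\C[X]$-linear bijection of $V[X]$ that does not depend on the solution $\Psi$. For $a\in\g$ and the Sugawara vector $\omega$ this gives
\begin{equation}\label{gauge}
\theta_\Psi a=\Psi a\Psi^{-1}-\alpha\tr(A\Psi a\Psi^{-1}),\qquad
\theta_\Psi\omega=\Theta\omega=\omega-A+\frac\alpha2\tr A^2 .
\end{equation}
For $u\in\pi[\lambda^{\pm1}]$ put $Y_\infty(u,\lambda)=Y(\theta_{\Psi_\infty}u,X)$.

\begin{lemma}\label{inter}
The operators $\res_XY_\infty(u,\lambda)$ define an action of $\cU$ on $\bar V$, dual to a right action on $V'$, and \eqref{comm} holds for $Y_\infty$. The map
\[
\Pi:\bar V\to\cF,\qquad \Pi v=\bra e^{\sum_{k>0}s_kJ_k}|v\rangle,
\]
intertwines $Y_\infty$ with $Y_\cF$.
\end{lemma}

\begin{proof}
By \eqref{gauge}, $\theta_{\Psi_\infty}h_j=-\lambda^{-j}\big(\Lambda^j-\alpha\tr(A\Lambda^j)\big)$. So $\theta_{\Psi_\infty}$ maps $\pi[\lambda^{\pm1}]$ into $V\otimes\C((\lambda^{-1}))$, and it maps the $\sigma$-invariants into $V\otimes K$. It is a homomorphism of vertex algebras. This gives the action, together with \eqref{rule} and \eqref{comm} for $Y_\infty$.

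The element $J_k$ acts as $-\res_XY(\Lambda^k,X)+\alpha\res_X\tr(A\Lambda^k)$. For $k>0$ we have $\Lambda^{-k}\in\g[[X^{-1}]]$, so \eqref{A0} gives $\bra J_{-k}=\alpha kt^0_k\bra$. Hence $\Pi$ intertwines all $J_k$. By \eqref{rule} it intertwines all fields.
\end{proof}

Define
\[
S_m=\res_XX^{m+1}Y(\Theta\omega,X),\qquad C_m=S_m-\cL_m .
\]
Since $A$ is polynomial, the $S_m$ preserve $V$, and $S_m\ket=0$ for $m\ge-1$. They form a Virasoro algebra of central charge $c+n$. The $C_m$ are the modes of the coset vector $\theta_{\Psi_\infty}(\omega-\omega_\pi)$. So they form a Virasoro algebra of central charge $c$ and commute with every $Y_\infty(u,\lambda)$.

\begin{lemma}\label{weight}
We have $\bra C_m=0$ for $m<0$, and $\bra C_0=\Delta\bra$.
\end{lemma}

\begin{proof}
Define $J^0_k$, $\cL^0_m$ and $S^0_m$ by the same formulas with $A_0$ in place of $A$. For $k>0$ we have $J_k=J_k^0$ and $J_{-k}=J^0_{-k}+\alpha kt^0_k$. By \eqref{vir} and \eqref{gauge}, both $\cL_m-\cL_m^0$ and $S_m-S^0_m$ equal
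\[
\frac1l\sum_kkt^0_kJ^0_{k+lm}+\frac\alpha{2l}\sum_{i+j=-lm}ij\,t^0_it^0_j .
\]
Thus $C_m=S^0_m-\cL^0_m$.

Let $m\le0$. We have $\bra Y(\omega,X)=O(X^{-4})$ and $\bra Y(A_0,X)=O(X^{-3})$, so \eqref{A0} gives $\bra S^0_m=\delta_{m0}\,\alpha\frac{l^2-1}{24l}\bra$. Since $\bra J^0_{-k}=0$ for $k>0$, we also have $\bra\cL^0_m=\delta_{m0}\frac{l^2+2}{48l}\bra$.
\end{proof}

\begin{proposition}\label{tails}
We have $Z=\Pi\ket$, and
\begin{equation}\label{taileq}
\cL_mZ=-\bra C_m\,e^{\sum s_kJ_k}\ket\qquad(m\ge-1).
\end{equation}
In particular $\cL_{-1}Z=0$ and $(\cL_0+\Delta)Z=0$.
\end{proposition}

\begin{proof}
Put $Z_\alpha=\Pi\ket$. Formula \eqref{taileq} holds for $Z_\alpha$, because $S_m\ket=0$ and $C_m$ commutes with the $J_k$. In view of lemma \ref{weight}, it remains to show that $Z_\alpha=Z$.

The Taylor coefficients of $Z_\alpha$ are computed from the commutation relations, so they are polynomials in $\alpha$. Tensor products give $Z_\alpha=Z_1^\alpha$ for positive integers $\alpha$, and hence for all $\alpha$.

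At level one we compute in the semi-infinite wedge space of $H$, where $\tau_{KP}=\bra e^{-\xi(s,z)}|W\rangle$ \cite{sw}. Normal ordering with respect to $H=W\oplus H_-$ gives a level one action of $\g(K)$, with vacuum vectors $|W\rangle$ and $\bra$. This choice changes the operator of each $z^k$ only by a constant. Therefore $Z_1=\tau_{KP}\exp\sum c_ks_k$ for some constants $c_k$.

The inclusion $QW\subset W$ makes the KP tau function an eigenfunction of the KP Virasoro operator of degree $-l$ \cite{ks,av}. At zero even times this says that $\cL_{-1}\tau_{KP}\in\C\tau_{KP}$ for $\alpha=1$. Since $\cL_{-1}Z_1=0$, the function $\sum_{k>l}kt_kc_{k-l}$ is constant. So all $c_k$ vanish.
\end{proof}

For $\Xi=\sum_r\eta_r\otimes v_r\in V'\otimes V$ write $\langle O\rangle_\Xi=\sum_r\langle\eta_r|O|v_r\rangle$. The formula
\[
\cL_m*(\eta\otimes v)=\eta\otimes S_mv-\eta C_m\otimes v
\]
defines a left action of $\mathfrak V$ on $V'\otimes V$. If $O$ is a product of fields $Y_\infty$ and of their modes, and $P$ is a polynomial in the $\cL_m$, then
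\begin{equation}\label{star}
\langle OP\rangle_\Xi=\langle O\rangle_{P*\Xi}.
\end{equation}
Put $\Xi_0=\bra\otimes\ket$.

\begin{proposition}\label{free}
Let $(l,\alpha)\ne(4,1)$. As $P$ runs over the ordered monomials in the $\cL_m$ with $m\neq-1,0$, the vectors $P*\Xi_0$ are linearly independent.
\end{proposition}

\begin{proof}
We show that
\begin{itemize}
\item[(a)] the ordered monomials in the $S_m$, $m\le-2$, give independent vectors when applied to $\ket$;
\item[(b)] the ordered monomials in the $C_m$, $m\ge1$, give independent vectors when applied to $\bra$.
\end{itemize}
This suffices. Indeed, filter the two cyclic modules by the length of these monomials. The other $S_m$ and $C_m$ do not raise the length. So, up to sign and shorter terms, $P*\Xi_0$ is the tensor product of the two monomials formed from the positive and the negative indices of $P$.

For (a), the component of highest weight is obtained by replacing each $S_m$ by the corresponding mode of $\omega$. Write $V$ as the tensor product of $\pi$ and its vacuum space, and project onto $\pi\otimes\ket$. This replaces $\omega$ by $\omega_\pi$. In the polynomial ring $\pi$, the term of highest degree is then a product of the quadrics
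\[
\sum_j\sum_{0<i<r}(h_j)_{-i}(h_{l-j})_{i-r},\qquad r=-m\ge2 .
\]
Each of them involves variables absent from the earlier ones, so they are algebraically independent.

For (b), let first $\alpha$ be a positive integer. The numbers \eqref{cDelta} increase with $\alpha$. At $\alpha=1$ we have $c=n(n-1)/(n+2)$ and $\Delta=(l^2-4)/(48l)$, and at $n=\alpha=2$ we have $c=2$. Thus $c>1$ and $\Delta>0$. Such a Verma module is irreducible \cite{kr}, and (b) follows.

Now let $\alpha$ not be a positive integer. Filter $V'$ by the number of currents applied to $\bra$. The associated graded space is $S\big(\g(K)/\g[[X^{-1}]]\big)/I$, where the ideal $I$ is stable under $G(\C[[X^{-1}]])$. Through $\res_X\tr$, the elements of $I$ are polynomial functions of $b\in X^{-2}\g[[X^{-1}]]$.

Let $e,f$ be root vectors of opposite long roots with $\tr(ef)=1$. Then
\begin{equation}\label{norm}
\bra f_1^ke_{-1}^k\ket=k!\,\alpha(\alpha-1)\cdots(\alpha-k+1).
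\end{equation}
So $\bra f_1^k\neq0$. No product of fewer currents has the same $\h$-weight, hence $f_1^k\notin I$. The ideal $I$ is graded by degree, conformal weight and $\h$-weight, and $f_1^k$ is the only monomial with its three gradings. It follows that $I$ vanishes at $X^{-2}e$, and so on its orbit.

This orbit contains $b=\varphi\,\Omega_0(\varphi,\cdot)$ for every odd series $\varphi(z)$ of exact order $z^{-1}$. For such $b$ we have $b^2=0$, and the numbers $p_k=\res_X\tr(b\Lambda^k)$ satisfy $\varphi^2=\sum p_kz^{-k-1}$. They are therefore arbitrary, subject to $p_1\ne0$.

The operator $C_m$ raises the filtration by at most two. The Sugawara part of its quadratic symbol is a multiple of $\res_XX^{m+1}\tr b^2$, which vanishes. So the symbol takes at $b$ the value
\[
-\frac1{2\alpha l}\sum_{i+j=lm}p_ip_j .
\]
These quadrics are algebraically independent, since $p_{lm-1}$ first occurs in the $m$-th one. This proves (b).
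\end{proof}

\section{Linear Constraints from the String Equation}

To treat the modes outside $\mathfrak V$ we need three lemmas. For $u\in V[\lambda^{\pm1}]$ put $Y_0(u,\lambda)=Y(\theta_{\Psi_0}u,X)$. Matrix elements of products of these fields are meromorphic in the $\lambda_i\in\C^*$ and do not depend on the order of the factors. Their operator product expansions are given by the products of $V[\lambda^{\pm1}]$.

\begin{lemma}\label{transfer}
Let $\Xi_r\in V'\otimes V$ and $u_{ri}\in\pi[\lambda^{\pm1}]$ be finitely many elements such that
\[
\sum_r\big\langle Y_\infty(u_{r1},\lambda_1)\cdots Y_\infty(u_{rp},\lambda_p)\big\rangle_{\Xi_r}=0 .
\]
Then for all $g_1,\dots,g_p\in G$,
\[
\sum_r\big\langle Y_0(g_1u_{r1},\lambda_1)\cdots Y_0(g_pu_{rp},\lambda_p)\big\rangle_{\Xi_r}=0 .
\]
\end{lemma}

\begin{proof}
For large $b$ the function
\[
\prod_{i<j}(X_i-X_j)^b\sum_r\big\langle Y(\Theta\gamma_1u_{r1},X_1)\cdots Y(\Theta\gamma_pu_{rp},X_p)\big\rangle_{\Xi_r}
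\]
of the variables $\lambda_i\in\C^*$ and $\gamma_i\in G$ lies in $\big(\C[\lambda^{\pm1}]\otimes\mathcal O(G)\big)^{\otimes p}$. Substitute $\gamma_i=\Psi_\infty(\lambda_i)$. By \eqref{factor} the result lies in $\C((\lambda^{-1}))^{\otimes p}\subset\mathcal K^{\otimes p}$, and it is zero by hypothesis. All tensor products are over $\C$, so lemma \ref{galois} shows that the function itself is zero. Now put $\gamma_i=\Psi_0(X_i)g_i$.
\end{proof}

The short roots of $\g$ are $\pm\chi_i\pm\chi_j$, and the long roots are $\pm2\chi_i$. For a root $\beta$ let $G_\beta\subset G$ be the corresponding subgroup of rank one. For a subspace $\mathfrak a\subset\h$ let $\pi(\mathfrak a)$ be the vertex subalgebra that it generates.

\begin{lemma}\label{invariants}
Let $\beta$ be a short root, or let $\beta$ be a long root and $\alpha\ne1$. Then every $G_\beta$-invariant element of $\pi$ lies in $\pi(\ker\beta)$.
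\end{lemma}

\begin{proof}
Let $b$ be the coroot of $\beta$. The modes of $\ker\beta$ commute with $G_\beta$, and $V$ is the tensor product of $\pi(\ker\beta)$ and its vacuum space. So it suffices to show that $E=\pi(\C b)\cap V^{G_\beta}$ consists of constants.

Let $\beta$ be short, say $\beta=\chi_1-\chi_2$, and let $u\in E$. The elements $a\in\g$ with $a_mu=0$ for all $m\geq0$ form a $G_\beta$-stable Lie subalgebra. It contains the root vectors of $\pm(\chi_1+\chi_2)$, whose modes commute with those of $b$. Hence it contains the root vectors of $\pm2\chi_1$ and $\pm2\chi_2$, and so it contains $b$. Thus $u$ is constant.

Let $\beta$ be long. The space $E$ is a graded vertex subalgebra, stable under the Sugawara operators $\ell_m=\omega_{(m+1)}$ with $m\geq-1$. The reflection in $\beta$ shows that $E$ consists of even polynomials in the $b_{-k}$. Since $\alpha$ is real, $E$ is spanned by polynomials with real coefficients. On even real polynomials the invariant bilinear form is positive definite.

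Suppose that $E\neq\C$, and take a real $u\neq0$ in $E$ of least positive weight $r$. Then $r\ge2$. If $r>2$, then $\ell_1u=\ell_2u=0$, so $u$ is primary and
\[
\ell_2\,u_{(2r-3)}u=r\,u_{(2r-1)}u=\pm r\,(u,u)\ket\ne0 .
\]
But $u_{(2r-3)}u\in E$ has weight two, a contradiction. So $r=2$ and $b_{-1}^2\ket\in E$. If $e$ is the root vector of $\beta$, then $0=e_0^2b_{-1}^2\ket=8e_{-1}^2\ket$. By \eqref{norm} this forces $\alpha=1$.
\end{proof}

Next we record the relations in $V$ among the $G$-translates of $\pi$. Let $\C G$ be the group algebra of $G$. Put
\[
\mathcal R=\C G\otimes\pi[\lambda^{\pm1}],\qquad \mathcal T=\bigoplus_{j\ge-1}\mathcal R\otimes\mathcal R ,
\]
and write $x\otimes_jx'$ for a tensor in the $j$-th summand. Define $\mu:\mathcal R\to V[\lambda^{\pm1}]$ and $\mu:\mathcal T\to V[\lambda^{\pm1}]$ by
\[
\mu(g\otimes u)=gu,\qquad \mu(x\otimes_jx')=\mu(x)_{(j)}\mu(x').
\]
Let $\mathcal N\subset\mathcal T$ be the kernel of $\mu$. The algebra $\mathfrak M$ acts on $\mathcal R$ through the second factor, and on $\mathcal T$ by the Leibniz rule.

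\begin{lemma}\label{rigid}
Let $(l,\alpha)\ne(4,1)$. If $D\in\mathfrak M$ satisfies $D\mathcal N\subset\mathcal N$, then $D\in\mathfrak V$.
\end{lemma}

\begin{proof}
By hypothesis $D$ descends to $\mu(\mathcal T)$. The induced map satisfies $D(gu)=g(Du)$ for $u\in\pi[\lambda^{\pm1}]$. Since $G\h$ spans $\g$, it also satisfies the Leibniz rule for $a_{(j)}b$ with $a,b\in\g$ and $j\geq-1$.

If $a\in\h$ and $\beta(a)=0$, then $a$ is $G_\beta$-invariant, and so is $Da$. Let $a^1,\dots,a^n$ be the basis of $\h$ dual to the $\chi_i$. The line $\C a^i$ is an intersection of kernels of short roots if $n\ge3$. If $n=2$ it is the kernel of a long root, and then $\alpha\neq1$. The line through $\sum a^i$ is the intersection of the kernels of the $\chi_i-\chi_j$. Lemma \ref{invariants} therefore gives
\[
Da^i=F_i(a^i),\qquad \sum_iF_i(a^i)=F\Big(\sum_ia^i\Big),
\]
where $F_i(a)$ and $F(a)$ are polynomials in $a,Ta,T^2a,\dots$ over $\C[\lambda^{\pm1}]$.

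The left side of the second equation has no mixed terms and $n\geq2$, so $F$ has degree at most one. The Weyl group contains $-1$, which removes the constant terms. By equivariance,
\[
Da=\sum_{j=0}^dT^ja\otimes f_j\qquad\text{for all }a\in\g,
\]
with $f_j\in\C[\lambda^{\pm1}]$. Since $D$ commutes with $\sigma$, in fact $f_j\in\C[X^{\pm1}]$.

For $m\ge1$ the product $a_{(m)}b$ is constant, so $(Da)_{(m)}b+a_{(m)}Db=0$. By \eqref{tensor} the first term has weight at most one. If $d\ge2$ and $m=d-1$, the weight two part of the second term is $d!\,T[a,b]\otimes f_d$, whence $f_d=0$. So we may take $d=1$. The case $m=1$ then reads $2\alpha\tr(ab)(f_0-f_1')=0$. Thus $D$ acts on $\h$ as $[f_1\omega_\pi]\in\mathfrak V$ does.

Let $[u]=D-[f_1\omega_\pi]$. By skew-symmetry, $0=u_{(0)}a=\alpha\tilde T(\delta_au)$ for $a\in\h$, where $\delta_au$ is the variational derivative of $u$ in the direction $a$. So $a\mapsto\delta_au$ is a linear form on $\h$ with values in $\C$. It is $\sigma$-invariant, hence zero. A differential polynomial whose variational derivatives vanish lies in $\operatorname{im}\tilde T+\C[\lambda^{\pm1}]$. Averaging over $\sigma$ shows that $[u]$ is a multiple of $[X^{-1}]=1$.
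\end{proof}

We can now prove the main result.

\begin{proposition}\label{main}
Let $l\ge4$ be even and $\gcd(l,q)=1$, and let $\tau$ be the tau function of any solution of the $(l,q)$ string equation of the CKP hierarchy. Let $\alpha\ne0,-l/2-1$ be real, with $(l,\alpha)\neq(4,1)$. Then
\[
\{D\in\cU:\ D\tau^{2\alpha}=0\}=\cU\,\cL_{-1}+\cU\,(\cL_0+\Delta).
\]
\end{proposition}

\begin{proof}
The right side annihilates $Z$ by proposition \ref{tails}. We prove the converse in three steps.

\emph{Step 1: normal form.} Let $B_1,B_2,\dots$ be a basis of a complement of $\mathfrak V$ in $\mathfrak M$. By lemma \ref{rigid} the linear maps
\[
\rho_i:\mathcal N\to V[\lambda^{\pm1}],\qquad \rho_i(x)=\mu(B_ix),
\]
are linearly independent. For $I=(i_1\le\dots\le i_k)$ put $B_I=B_{i_1}\cdots B_{i_k}$ and $|I|=k$.

By the Poincar\'e--Birkhoff--Witt theorem, every element of $\cU$ is congruent modulo the left ideal above to a finite sum $D=\sum_IB_IP_I$. Here each $P_I$ is a combination of ordered monomials in the $\cL_m$ with $m\ne-1,0$. Assume that $DZ=0$, and put $\Xi_I=P_I*\Xi_0$. By proposition \ref{free} it suffices to show that all $\Xi_I$ vanish. Suppose not, and let $k\ge0$ be the largest $|I|$ with $\Xi_I\ne0$.

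\emph{Step 2: isolating the longest monomials.} Apply fields $Y_\cF$ to $DZ=0$ and set $s=0$. Lemma \ref{inter} and \eqref{star} give
\[
\sum_I\big\langle Y_\infty(u_1,\lambda_1)\cdots Y_\infty(u_p,\lambda_p)B_I\big\rangle_{\Xi_I}=0
\]
for all $p$ and all $u_i\in\pi[\lambda^{\pm1}]$. Move the factors of $B_I$ to the left by the rule $Y_\infty(u)B=BY_\infty(u)-Y_\infty(Bu)$. In each resulting term, every factor acts either on one of the $u_i$ or on the $V'$ component of $\Xi_I$.

Lemma \ref{transfer} applies to this identity. By linearity, the identity stays true when the $u_i$ are replaced by arbitrary elements of $\mathcal R$, and $Y_\infty(\,\cdot\,)$ by $Y_0(\mu(\,\cdot\,))$.

Take $p=2k+r$ and group $2k$ of the points in pairs. Extract the coefficients of the operator product expansion in each pair. We obtain the same identity for $k$ arbitrary elements $x_1,\dots,x_k\in\mathcal T$ and $r$ elements of $\mathcal R$.

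Now choose all $x_\nu$ in $\mathcal N$. A term then vanishes unless each $x_\nu$ is acted on by a factor of $B_I$. In the surviving terms $|I|=k$, each $x_\nu$ receives exactly one factor, and no factor acts anywhere else. Hence for all $r\geq0$ and all $b^1,\dots,b^r\in\g$,
\begin{equation}\label{top}
\sum_{|I|=k}\ \sum_{\varsigma\in\mathfrak S_k}\Big\langle\prod_{j=1}^rY_0(b^j,\tilde\lambda_j)\prod_{\nu=1}^kY_0\big(\rho_{i_{\varsigma(\nu)}}(x_\nu),\lambda_\nu\big)\Big\rangle_{\Xi_I}=0 .
\end{equation}

\emph{Step 3: removing the fields.} Fix the $\lambda_\nu$ so that the $X_\nu$ are distinct and nonzero. By \eqref{gauge}, the field $Y_0(b,\tilde\lambda)$ is the ordinary current of $\Psi_0b\Psi_0^{-1}$ plus a scalar. By induction on $r$, \eqref{top} holds with arbitrary ordinary currents in the first product. Expanding them at infinity, we may replace that product by any element of the enveloping algebra of $\hat\g$. The module $V'$ is simple and has only scalar endomorphisms, so the Jacobson density theorem gives
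\begin{equation}\label{dense}
\sum_{|I|=k}\sum_\varsigma\Big(1\otimes\prod_\nu Y_0\big(\rho_{i_{\varsigma(\nu)}}(x_\nu),\lambda_\nu\big)\Big)\Xi_I=0\qquad\text{in }V'\otimes\bar V .
\end{equation}

We claim that the map
\[
V^{\otimes(k+1)}\to\bar V,\qquad v_1\otimes\dots\otimes v_k\otimes v\mapsto Y(v_1,X_1)\cdots Y(v_k,X_k)v,
\]
is injective. By the residue theorem, its kernel is stable under the rational $\g$-valued functions with poles in $\{X_1,\dots,X_k,0,\infty\}$, acting through their Laurent expansions at the finite points. These expansions can be prescribed independently to any finite order. So the kernel is a submodule of the simple $\hat\g^{\oplus(k+1)}$-module $V^{\otimes(k+1)}$. It does not contain the vacuum, hence it is zero.

The map $\theta_{\Psi_0}$ is invertible at every point. Since the $x_\nu$ are arbitrary and the $\lambda_\nu$ are generic, \eqref{dense} yields
\[
\sum_{|I|=k}\Xi_I\otimes\sum_\varsigma\rho_{i_{\varsigma(1)}}\otimes\dots\otimes\rho_{i_{\varsigma(k)}}=0 .
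\]
The symmetrized products of the independent maps $\rho_i$ are independent. So $\Xi_I=0$ for all $|I|=k$, which contradicts the choice of $k$.
\end{proof}

\begin{corollary}\label{single}
Under the hypotheses of proposition \ref{main}, $\tau^{2\alpha}$ is an eigenfunction of a finite sum of operators \eqref{modes} only if that sum is a linear combination of $\cL_{-1}$, $\cL_0$ and $1$.
\end{corollary}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, the left ideal in proposition \ref{main} meets $\mathfrak M$ in the span of $\cL_{-1}$ and $\cL_0+\Delta$.
\end{proof}

The pair $(l,\alpha)=(4,1)$ has to be excluded.

\begin{proposition}\label{exception}
Let $l=4$ and $\alpha=1$. Then
\[
(3\cL_2+4\cL_1^2)\,\tau^2=0,
\]
and $3\cL_2+4\cL_1^2$ does not lie in $\cU\cL_{-1}+\cU(\cL_0+\Delta)$.
\end{proposition}

\begin{proof}
Here $c=1/2$ and $\Delta=1/16$. The vertex algebra $V$ is unitary, so $\omega-\omega_\pi$ generates the simple Virasoro vertex algebra of central charge $1/2$ \cite{gko}. Its highest weight modules are irreducible \cite{wang}. Hence the singular vector of level two vanishes in the module generated by $\bra$, that is, $\bra(3C_2-4C_1^2)=0$.

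As $S_1\ket=S_2\ket=0$, we get $(3\cL_2+4\cL_1^2)*\Xi_0=0$. The constraint follows from \eqref{star} and proposition \ref{tails}. The last assertion follows from the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\section{Conclusions and Discussions}

We have determined the linear constraints on the CKP tau function for each solution of the $(l,q)$ string equation with $l\geq4$ even and $q$ coprime to $l$. By proposition \ref{main} they all follow from the two operators \eqref{two}, so they depend neither on $q$ nor on the solution. In particular, by corollary \ref{single}, the infinite family of constraints on $L^l$ found in \cite{htfm} has no counterpart of $W$ type on $\tau$ beyond these two. Formula \eqref{taileq} expresses the tails of the Virasoro constraints as matrix elements of a coset Virasoro algebra. In the exceptional case of proposition \ref{exception}, this coset is the Ising model.

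The proof has limits. It needs $\gcd(l,q)=1$ to identify the Galois group, and $\alpha\ne-l/2-1$ to form the Sugawara vector. It does not cover infinite sums that lie outside $\cU$. For $(l,\alpha)=(4,1)$ we have exhibited an extra constraint, but we have not computed the whole annihilator.

\begin{thebibliography}{99}
\bibitem{os} A. Yu. Orlov, E. I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, Lett. Math. Phys. 12 (1986), 171--179.
\bibitem{asv} M. Adler, T. Shiota, P. van Moerbeke, A Lax representation for the vertex operator and the central extension, Comm. Math. Phys. 171 (1995), 547--588.
\bibitem{fkn} M. Fukuma, H. Kawai, R. Nakayama, Infinite dimensional Grassmannian structure of two-dimensional quantum gravity, Comm. Math. Phys. 143 (1992), 371--403.
\bibitem{av} M. Adler, P. van Moerbeke, A matrix integral solution to two-dimensional $W_p$-gravity, Comm. Math. Phys. 147 (1992), 25--56.
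\bibitem{vdl} J. van de Leur, The Adler--Shiota--van Moerbeke formula for the BKP hierarchy, J. Math. Phys. 36 (1995), 4940--4951.
\bibitem{bm} B. Bakalov, T. Milanov, $W$-constraints for the total descendant potential of a simple singularity, Compos. Math. 149 (2013), 840--888.
\bibitem{djkm} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, KP hierarchies of orthogonal and symplectic type, J. Phys. Soc. Japan 50 (1981), 3813--3818.
\bibitem{htfm} J. He, K. Tian, A. Foerster, W.-X. Ma, Additional symmetries and string equation of the CKP hierarchy, arXiv:0707.0494.
\bibitem{cw} L. Chang, C.-Z. Wu, Tau function of the CKP hierarchy and non-linearizable Virasoro symmetries, arXiv:1208.1374.
\bibitem{kz} I. Krichever, A. Zabrodin, Kadomtsev--Petviashvili turning points and CKP hierarchy, arXiv:2012.04482.
\bibitem{los} J. van de Leur, A. Yu. Orlov, T. Shiota, CKP hierarchy, bosonic tau function and bosonization formulae, SIGMA 8 (2012), 036.
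\bibitem{lrz} S.-Q. Liu, Y. Ruan, Y. Zhang, BCFG Drinfeld--Sokolov hierarchies and FJRW-theory, arXiv:1312.7227.
\bibitem{wu} C.-Z. Wu, Tau functions and Virasoro symmetries for Drinfeld--Sokolov hierarchies, arXiv:1203.5750.
\bibitem{lwz} S.-Q. Liu, C.-Z. Wu, Y. Zhang, Virasoro constraints for Drinfeld--Sokolov hierarchies and equations of Painlev\'e type, arXiv:1908.06707.
\bibitem{dlz} B. Dubrovin, S.-Q. Liu, Y. Zhang, Frobenius manifolds and central invariants for the Drinfeld--Sokolov bihamiltonian structures, Adv. Math. 219 (2008), 780--837.
\bibitem{ks} V. Kac, A. Schwarz, Geometric interpretation of the partition function of 2D gravity, Phys. Lett. B 257 (1991), 329--334.
\bibitem{sch} A. Schwarz, On solutions to the string equation, Mod. Phys. Lett. A 6 (1991), 2713--2725.
\bibitem{saf} P. Safronov, Virasoro constraints in Drinfeld--Sokolov hierarchies, arXiv:1302.3540.
\bibitem{bem} R. Belliard, B. Eynard, O. Marchal, Loop equations from differential systems, arXiv:1602.01715.
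\bibitem{gko} P. Goddard, A. Kent, D. Olive, Unitary representations of the Virasoro and super-Virasoro algebras, Comm. Math. Phys. 103 (1986), 105--119.
\bibitem{katz} N. M. Katz, Exponential Sums and Differential Equations, Ann. of Math. Studies 124, Princeton University Press, 1990.
\bibitem{fbz} E. Frenkel, D. Ben-Zvi, Vertex Algebras and Algebraic Curves, 2nd ed., Amer. Math. Soc., 2004.
\bibitem{sw} G. Segal, G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985), 5--65.
\bibitem{kr} V. Kac, A. Raina, Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras, World Scientific, 1987.
\bibitem{wang} W. Wang, Rationality of Virasoro vertex operator algebras, Internat. Math. Res. Notices (1993), 197--211.
\end{thebibliography}

\end{document}
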